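# On the Complexity of Quantified Temporal Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constraint satisfaction problems of first-order reducts of $(\mathbb Q;<)$, called *temporal CSPs*, have been classified by computational and by descriptive complexity. For their quantified versions only fragments have been classified. We prove that every quantified temporal CSP is in P, NP-hard, or coNP-hard, and we describe the tractable templates. Our main algorithm reduces a quantified temporal sentence to polynomially many quantified Boolean formulas. It shows that all templates preserved by the operation $\mathrm{mi}$ are tractable, which was an open problem. A second algorithm yields a new tractable class.

## 1 Introduction

A structure is *temporal* if its domain is $\mathbb Q$ and its relations are first-order definable in $(\mathbb Q;<)$. Bodirsky and Kára [4] proved that the CSP of a temporal structure is in P or NP-complete. Bodirsky and Rydval [5] determined which of the tractable problems are expressible in Datalog, in fixed-point logic, and in fixed-point logic with rank. Their algorithms repeatedly remove all variables that can take the smallest value. Later work developed uniform algorithms for these problems [11] and extended the descriptive classification to combinations of finite and temporal templates [3].

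Much less is known if some time points are chosen by an adversary. The *quantified* problem $\mathrm{QCSP}(\mathbf B)$ allows both universal and existential quantifiers in the input. No classification is known over finite domains, where many complexity classes occur [15]. For temporal templates, the classification project began with equality constraints [1], a case completed in [16], and continued with several other fragments [2, 6, 7, 12, 14]. The following theorem collects the main results; the terminology is explained in Section 2.

**Theorem 1.1.** *Let $\mathbf B$ be a temporal structure.*

1. *If $\mathbf B$ is positive, then $\mathrm{QCSP}(\mathbf B)$ is in P if $\mathbf B$ is preserved by $\min$ or $\max$, and NP-hard otherwise* [6].
2. *If $\mathbf B$ is preserved by $\min$, $\mathrm{mx}$, or one of their duals, then $\mathrm{QCSP}(\mathbf B)$ is in P* [2].
3. *If $\mathbf B$ is Ord-Horn, then $\mathrm{QCSP}(\mathbf B)$ is in P if $\mathbf B$ is guarded Ord-Horn* [7] *or preserved by $\mathrm{pp}$ or its dual* [12], *and coNP-hard otherwise* [12].

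Three gaps remain. The first consists of the templates preserved by $\mathrm{mi}$, which were left open in [12]. The second consists of the templates preserved by $\mathrm{ll}$ that are not Ord-Horn. The third consists of the templates with a constant polymorphism that Theorem 1.1 does not cover; here the CSP is trivial and gives no guidance.

### 1.1 Contributions

We close all three gaps. A *trigger* (Definition 3.3) is a relation through which an equality chosen by the universal player forces a further equality, or forces an inequality at another place in the order. It suffices to consider triggers of arity at most four, so they form a finite list.

**Theorem 1.2.** *Let $\mathbf B$ be a temporal structure. Then $\mathrm{QCSP}(\mathbf B)$ is in P if $\mathbf B$ or its dual satisfies one of the following conditions.*

1. *It is preserved by $\min$, $\mathrm{mi}$, or $\mathrm{mx}$.*
2. *It is guarded Ord-Horn.*
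3. *It is preserved by $\mathrm{ll}$, and its expansion by $<$ does not qpp-define a trigger.*

*Otherwise, $\mathrm{QCSP}(\mathbf B)$ is NP-hard or coNP-hard.*

The third class is not contained in the first two (Example 3.8). The first class is handled by the following result.

**Theorem 1.3.** *Let $\mathbf B$ be a temporal structure preserved by $\mathrm{pp}$. An instance of $\mathrm{QCSP}(\mathbf B)$ with $n$ variables can be decided by evaluating $O(n^3)$ quantified Boolean formulas of linear size. If $\mathbf B$ is preserved by $\min$, $\mathrm{mi}$, or $\mathrm{mx}$, these formulas are dual Horn, Horn, or affine, respectively, and $\mathrm{QCSP}(\mathbf B)$ is in P.*

This also gives a common proof of the tractability results of [2] and [12]. Free sets originate in [4], and our fixed-point computation is a quantified counterpart of the removal of unions of free sets in [5]. The new point is that the game splits into independent Boolean games, one for each value that is played. Our hardness proofs let the universal player choose between two fixed values, an idea also used in [1, 12].

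We do not determine the exact complexity of the hard cases. Nor do our results settle the questions on finitely bounded homogeneous structures at the end of [5].

### 1.2 Outline of the article

Section 2 fixes notation and recalls the results we use. Section 3 presents the two algorithms. Section 4 shows that triggers cause hardness. Section 5 treats the remaining templates and proves Theorem 1.2.

## 2 Preliminaries

### 2.1 Quantified constraints

All structures have finite relational signatures. A *qpp-formula* is built from atomic formulas, including equalities, using $\wedge$, $\exists$, and $\forall$. It is a *pp-formula* if it does not use $\forall$. We write $\langle\mathbf B\rangle$ for the set of relations that are qpp-definable in $\mathbf B$.

The problem $\mathrm{QCSP}(\mathbf B)$ asks whether a given sentence
$$\Phi=Q_1x_1\dots Q_nx_n\,\varphi$$
holds in $\mathbf B$, where $\varphi$ is a conjunction of atomic formulas, called *constraints*. The problem $\mathrm{CSP}(\mathbf B)$ is its existential fragment. If all relations of $\mathbf C$ lie in $\langle\mathbf B\rangle$, then substituting definitions reduces $\mathrm{QCSP}(\mathbf C)$ to $\mathrm{QCSP}(\mathbf B)$ in polynomial time.

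We view $\Phi$ as a game between an existential player EP and a universal player UP. A *solution* is an assignment satisfying $\varphi$. We regard each constraint as a relation on its *scope*, the set of distinct variables occurring in it. Only finitely many relations arise in this way. Instances with an empty constraint are rejected at once.

### 2.2 Temporal relations

A tuple is a map $t\colon V\to\mathbb Q$. Whether it lies in a temporal relation depends only on its order type. The *levels* of $t$ are the classes of its kernel, ordered by their values. A *tie* is a pair of distinct variables in the same level. A tuple $t'$ *refines* $t$ if $t(a)<t(b)$ implies $t'(a)<t'(b)$.

For an equivalence relation $E$ on $V$, let $R_E$ be the set of tuples of $R$ whose kernel contains $E$. Viewed with one coordinate per class, $R_E$ is a *contraction* of $R$.

A relation is *open* if it is closed under refinement. Openness is clearly preserved by $\wedge$ and $\exists$. It is also preserved by $\forall$, because every extension of a refinement of $t$ by one coordinate refines an extension of $t$.

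A relation is *positive* if it is definable from $\le$ using $\wedge$ and $\vee$. Equivalently, it is closed under merging two adjacent levels. It is *Ord-Horn* if it is a conjunction of clauses
$$x_1\ne y_1\vee\dots\vee x_m\ne y_m\vee x\le y,$$
where the last disjunct is optional. *Guarded Ord-Horn* is the subclass defined in [7]; we use it only through Theorem 1.1. These terms apply to a structure if they apply to all its relations.

The *dual* of a relation, structure, or operation is obtained by reversing the order. Dual structures have the same QCSP.

### 2.3 Polymorphisms of temporal structures

Fix increasing maps $\alpha,\beta,\gamma$ with $\alpha(x)<\beta(x)<\gamma(x)<\alpha(x')$ whenever $x<x'$. Put $m=\min(x,y)$. We use the following binary operations.

- $\mathrm{mi}(x,y)$ is $\alpha(m)$, $\beta(m)$, or $\gamma(m)$ according as $x=y$, $x<y$, or $x>y$.
- $\mathrm{mx}(x,y)$ is $\alpha(m)$ if $x\neq y$, and $\beta(m)$ if $x=y$.
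- $\mathrm{pp}(x,y)\le\mathrm{pp}(x',y')$ iff $x\le0$ and $x\le x'$, or $x,x'>0$ and $y\le y'$.
- $\mathrm{lex}$ orders pairs lexicographically.
- $\mathrm{ll}(x,y)<\mathrm{ll}(x',y')$ iff $x\le 0$ and $\mathrm{lex}(x,y)<\mathrm{lex}(x',y')$, or $x,x'>0$ and $\mathrm{lex}(y,x)<\mathrm{lex}(y',x')$.

Preservation by $\min$, $\mathrm{mi}$, or $\mathrm{mx}$ implies preservation by $\mathrm{pp}$ [4]. Preservation by $\mathrm{ll}$ or its dual implies preservation by $\mathrm{lex}$.

The orders that $\mathrm{lex}$ and $\mathrm{ll}$ induce on $\mathbb Q^2$ are dense and have no endpoints, so we may choose both operations surjective. A surjective polymorphism of $\mathbf B$ preserves every relation in $\langle\mathbf B\rangle$.

We use two constructions throughout.

- *Refining $s$ by $t$* means forming $\mathrm{lex}(s,t)$, which breaks the ties of $s$ according to $t$. Hence a non-empty relation preserved by $\mathrm{lex}$ contains a tuple whose ties are common to all its tuples.
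- *Splicing* injective tuples $s$ and $t$ means listing an initial segment of $s$, followed by the remaining variables in the order of $t$. This is an application of $\mathrm{ll}$ after shifting $s$.

**Theorem 2.1** ([4]). *If a temporal structure is preserved by $\min$, $\mathrm{mi}$, $\mathrm{mx}$, $\mathrm{ll}$, one of their duals, or a constant operation, then its CSP is in P. Otherwise its CSP is NP-complete.*

Let $\mathrm R_{\min}=\{(x,y,z)\mid x>y\vee x>z\}$. Note that $\mathrm R_{\min}$ pp-defines $<$.

**Theorem 2.2** ([5, Section 6]). *A temporal structure that is preserved by $\mathrm{ll}$ but by no constant operation is Ord-Horn or pp-defines $\mathrm R_{\min}$.*

**Proposition 2.3** (Wrona, see [5, Section 3.3]). *A temporal relation is preserved by $\mathrm{mi}$ iff it is a conjunction of clauses*
$$z_1\ne x\vee\dots\vee z_k\ne x\vee w_1<x\vee\dots\vee w_m<x\vee y\le x,$$
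*where the last disjunct is optional.*

### 2.4 Free sets

Let $R$ be a temporal relation on $V$ and let $L\subseteq V$. A set $K\subseteq V\setminus L$ is *free over $L$* if it is empty, or if some tuple of $R$ attains its minimum on $V\setminus L$ exactly at $K$. Directly from the definition:

$$\text{if $K$ is free over $L$ and $L\subseteq L'$, then $K\setminus L'$ is free over $L'$.}\tag{M}$$

A tuple is *levelwise in $R$* if each of its levels is free over the set of variables below that level. Every tuple of $R$ is levelwise in $R$.

**Lemma 2.4.**

1. *$R$ is preserved by $\mathrm{pp}$ iff it contains every tuple that is levelwise in $R$.*
2. *Let $R$ be non-empty and preserved by $\mathrm{ll}$. Suppose that each of the $j$ lowest levels $K_1,\dots,K_j$ of a tuple $t$ is free over the variables below it. Then $R$ contains a tuple in which each of these $K_i$ lies below all higher levels of $t$. In particular, if $t$ is levelwise in $R$, then $R$ contains a refinement of $t$.*

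*Proof.* Choose $t_i\in R$ witnessing that $K_i$ is free, shifted so that $K_i$ has value $0$. The higher levels of $t$ then have positive values in $t_i$. Let $s_{j+1}\in R$ be arbitrary, and put $s_i=f(t_i,s_{i+1})$ for $i=j,\dots,1$.

For $f\in\{\mathrm{pp},\mathrm{ll}\}$, this step puts $K_i$ below the higher levels of $t$ and keeps the strict inequalities of $s_{i+1}$ among them. So $s_1$ proves (2). For $f=\mathrm{pp}$, the step also makes $K_i$ constant and keeps the ties among the higher levels. If $K_1,\dots,K_j$ are all the levels, then $s_1$ has the order type of $t$. This proves one direction of (1).

Conversely, let $s,t\in R$ and $L_0=\{v\mid s(v)\le0\}$. A level of $\mathrm{pp}(s,t)$ is either a level of $s$ with the same variables below it, or has the form $K\setminus L_0$ for a level $K$ of $t$. By (M), $\mathrm{pp}(s,t)$ is levelwise in $R$. ∎

**Lemma 2.5.** *If $R$ is preserved by $\min$, $\mathrm{mi}$, or $\mathrm{mx}$, then the sets free over $L$ are closed under union, intersection, or symmetric difference, respectively. If $R$ is preserved by $\mathrm{pp}$ and $\mathrm{lex}$, then it is preserved by $\mathrm{mi}$.*

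*Proof.* For the first statement, shift two witnesses so that both have minimum $0$ on $V\setminus L$, and apply the operation. The same argument gives closure under intersection for $\mathrm{lex}$.

For the second statement, let $t\notin R$. By Lemma 2.4, some level $K$ of $t$ is not free over the set $L$ below it. Fix $x\in K$ and consider the clause
$$\bigvee_{z\in K}z\ne x\ \vee\bigvee_{w\notin L\cup K}w<x .\tag{$*$}$$
If no set that is free over $L$ contains $K$, then $(*)$ holds on $R$. Otherwise the least such set contains some $y\notin K$, and $(*)\vee y\le x$ holds on $R$. In both cases $t$ violates the clause. Proposition 2.3 now applies. ∎

## 3 Algorithms for quantified TCSPs

### 3.1 A procedure for templates preserved by pp

Fix an instance $\Phi$. Call a set $K$ of variables *free over $L$* if, for every constraint, the part of $K$ in its scope is free over the part of $L$ in its scope. Property (M) still holds. By Lemma 2.4, if the template is preserved by $\mathrm{pp}$, then an assignment is a solution iff each of its levels is free over the variables below it.

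**Definition 3.1.** Let $x_i\notin L$, and suppose that all members of $L$ after $x_i$ in the prefix are existential. The *Boolean game for $(x_i,L)$* is played on the variables outside $L$.

- The variables before $x_i$ have value $0$, and $x_i$ has value $1$.
- The later variables receive values in $\{0,1\}$ from the players, as prescribed by the prefix.
- EP wins if the set of variables with value $1$ is free over $L$.

If EP has a winning strategy, then $x_i$ is *safe over $L$*.

```
Algorithm 1
for i = 1, ..., n:
    L := the empty set if x_i is universal, {x_1, ..., x_{i-1}} otherwise
    while some existential x_j outside L with j > i is safe over L:
        add x_j to L
    if x_i is not safe over L: return false
return true
```

**Proposition 3.2.** *Algorithm 1 is correct for templates preserved by $\mathrm{pp}$.*

*Proof.* Let $L_i$ be the final value of $L$ in round $i$.

*Suppose that the algorithm rejects in round $i$,* and put $L=L_i$. UP plays arbitrarily before $x_i$. If $x_i$ is universal, he gives it a value below all earlier ones. From then on he maintains an *anchor*. This is a variable outside $L$ that is not safe over $L$ and whose value is smaller than the values of all earlier variables outside $L$. The first anchor is $x_i$.

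Let $v$ be the value of the current anchor. UP follows a winning strategy in the Boolean game for the anchor and $L$, playing $v$ for $1$ and a larger value for $0$. He reads the moves of EP on variables outside $L$ in the same way.

Suppose that EP gives a value below $v$ to some $x_j\notin L$. The loop has terminated, so $x_j$ is not safe over $L$. All earlier variables outside $L$ have value at least $v$. Hence $x_j$ can become the new anchor.

At the end, the minimum of the assignment outside $L$ is the value of the last anchor. The set where it is attained is not free over $L$, because UP has won the last Boolean game. So the assignment is not a solution.

*Suppose that the algorithm accepts.* Order each $L_i$ by listing its initial members first and the others in the order in which they were added. To every value $v$ that has been played, EP attaches an initial segment $P_v$ of some $L_i$. She maintains three conditions.

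- (a) The first variable that received the value $v$ is safe over $P_v$.
- (b) Every member of $P_v$ that has been played has a value below $v$.
- (c) Every other member of $P_v$ is existential and safe over its predecessors in $P_v$.

For each $v$ she runs a winning strategy in the Boolean game given by (a). In this game she reads a universal variable as $1$ iff it receives the value $v$.

If UP gives $x_j$ a new value $v$, she puts $P_v=L_j$. If $x_j$ is existential, say that a value $v$ *claims* $x_j$ if $x_j\in P_v$ or the Boolean strategy for $v$ sets $x_j$ to $1$. She proceeds as follows.

1. If no value claims $x_j$, she plays a new largest value and attaches $L_j$ to it.
2. Otherwise, let $v$ be the least value that claims $x_j$. If $x_j\notin P_v$, she plays $v$.
3. If $x_j\in P_v$, she plays a new value $v'<v$ that is above all used values below $v$. She lets $P_{v'}$ consist of the predecessors of $x_j$ in $P_v$.

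These moves preserve (a)–(c). In particular, every $u$ with $x_j\in P_u$ claims $x_j$, so $x_j$ receives a value below $u$.

Consider a value $v$ at the end of the play. Let $L$ be the set of variables below $v$, and let $K$ be the set of variables set to $1$ in the Boolean game for $v$. Then $K$ is free over $P_v$, and $P_v\subseteq L$ by (b). By (M), $K\setminus L$ is free over $L$.

It remains to see that $K\setminus L$ is the level of $v$. This is clear for universal variables and for all variables up to the first occurrence of $v$. A later existential variable in $K$ was claimed by $v$, so its value is at most $v$. A later existential variable outside $K\cup P_v$ was not claimed by $v$, so its value is not $v$. Thus every level is free over the variables below it, and EP wins. ∎

*Proof of Theorem 1.3.* Algorithm 1 makes $O(n^3)$ safety tests. Each test evaluates a quantified Boolean formula with one bounded-arity Boolean constraint for each constraint of $\Phi$. By Lemma 2.5, these constraints are dual Horn, Horn, or affine in the three respective cases. Quantified formulas of these kinds can be evaluated in polynomial time [8, 13]. ∎

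### 3.2 An algorithm for templates preserved by ll

In this subsection $\mathbf B$ is preserved by $\mathrm{ll}$, and $\mathcal K=\langle(\mathbf B,<)\rangle$. All relations in $\mathcal K$ are preserved by $\mathrm{ll}$ and $\mathrm{lex}$.

**Definition 3.3.** A temporal relation with distinguished coordinates $x,y$ is an *equality trigger* if it contains

- an injective tuple with $x<y$ and an injective tuple with $y<x$, and
- a tuple with $x=y$, but no tuple whose only tie is $x=y$.

A temporal relation $S(x,y,a,b)$ is an *order trigger* if none of its tuples satisfies both $x=y$ and $a<b$, and one of the following holds.

- *Low case:* $S$ contains a tuple with $x=y$. It also contains tuples with $a<\min(b,x,y)$, both with $x<y$ and with $y<x$.
- *High case:* $S$ contains a tuple with $x=y<b$. It also contains tuples with $b>\max(a,x,y)$, both with $x<y$ and with $y<x$.

A *trigger* is a relation of either kind.

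In an equality trigger preserved by $\mathrm{lex}$, the tie $x=y$ implies some other tie. Projecting onto the coordinates of these two ties gives an equality trigger of arity at most four.

An equivalence relation on variables of $\Phi$ is *admissible* if, in each class, all variables except possibly the first in the prefix are universal. A strategy of EP is *fresh* if she never plays a value that has already been used. The outcomes of a fresh strategy have admissible kernels.

For a temporal relation $R$, let $R^\sharp$ be the set of tuples all of whose refinements are levelwise in $R$. Let $\Phi^\sharp$ be obtained from $\Phi$ by replacing every constraint $R$ with $R^\sharp$.

```
Algorithm 2
1. If there is no solution, return false.
   While some x_i, x_j with i < j are equal in all solutions:
       if x_j is universal, return false; otherwise replace x_j by x_i.
2. If, for some constraint R, some admissible equivalence relation on its
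   scope is not the kernel of a tuple of R, return false.
3. Return the truth value of Φ♯.
```

We first show that EP can avoid ties if there is no equality trigger.

**Lemma 3.4.** *Suppose that $\mathcal K$ contains no equality trigger. If $S\in\mathcal K$ contains an injective tuple and $\forall y\,S$ is non-empty, then $\forall y\,S$ contains an injective tuple.*

*Proof.* Let $h\in\forall y\,S$. We may assume that $h$ has at least one coordinate.

*Case 1: $\le$ is not in $\mathcal K$.* It suffices to show that $S$ is open, since then $\forall y\,S$ is open. Let $t\in S$ have a tie $a=b$. The projection of $S$ to $(a,b)$ is neither $\le$ nor $\ge$, so it is full. After refining, we find injective tuples in $S$ with $a<b$ and with $b<a$. Since $S$ is not an equality trigger, contracting $a=b$ yields a relation with an injective tuple.

By iteration, the contraction of $S$ along any equivalence relation finer than the kernel of $t$ contains an injective tuple. By the same argument, any two of its coordinates that are tied in $t$ occur in both orders in injective tuples. Refining $t$ by such a tuple splits a level of $t$ into two prescribed blocks in a prescribed order. Every refinement of $t$ arises from repeated splits, so $S$ is open.

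*Case 2: $\le$ is in $\mathcal K$.* Extend $h$ by any value for $y$ and refine the result by an injective tuple of $S$. Let $h'$ be the injective refinement of $h$ obtained by dropping $y$ again. Let $S'$ be the conjunction of $S$ with all inequalities $a\le b$ that hold in $h'$. Then $S'$ contains an injective tuple and all extensions of $h$.

Fix a coordinate $c$ of $h$. The relation $S'$ contains a tuple with $y=c$ and, after refining, injective tuples with $y<c$ and with $y>c$. It is not an equality trigger, so it contains a tuple whose only tie is $y=c$. On the coordinates of $h$, this tuple is ordered like $h'$. Refining it by the two injective tuples places $y$ immediately below or immediately above $c$.

Since $c$ was arbitrary, all extensions of $h'$ lie in $S$. ∎

**Lemma 3.5.** *Suppose that $\mathcal K$ contains no equality trigger, that $\Phi$ is true, and that $\varphi$ has an injective solution. Then:*

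1. *every admissible equivalence relation is the kernel of a solution;*
2. *EP has a fresh winning strategy;*
3. *every refinement of a solution with an admissible kernel is a solution.*

*Proof.* Let $W_j\in\mathcal K$ be the relation on $x_1,\dots,x_j$ defined by $Q_{j+1}x_{j+1}\dots Q_nx_n\,\varphi$. All $W_j$ are non-empty. By Lemma 3.4 and downward induction, all of them contain an injective tuple.

We claim that every admissible $E$ on $x_1,\dots,x_j$ is the kernel of a tuple of $W_j$. We use induction on the number of ties. Let $x$ and $y$ be the first and the last variable of a non-singleton class, and let $E'$ arise from $E$ by splitting off $y$. By induction, the contraction of $W_j$ along $E'$ contains an injective tuple.

Against a winning strategy, UP can create all ties of $E'$ and also play $y$ below, above, or equal to $x$. Hence the contraction contains a tuple with $x=y$ and, after refining, injective tuples with both orders of $x$ and $y$. It is not an equality trigger, so the claim follows. The case $j=n$ is (1).

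For (2), let $h\in W_{j-1}$ have an admissible kernel, and let $x_j$ be existential. Take any extension of $h$ in $W_j$. Refine it by a tuple of $W_j$ that has the same ties as $h$ and no tie involving $x_j$. The order type of $h$ is unchanged, and $x_j$ now has a new value. So EP has a fresh move that stays in $W_j$.

For (3), it suffices to treat a refinement $t'$ of $t$ that splits one level into two blocks. The kernel of $t'$ is admissible, and the block that starts later in the prefix starts with a universal variable. Against a fresh winning strategy, UP can therefore obtain a solution with the kernel of $t'$ and with the two blocks in the required order. Refining $t$ by this solution gives the order type of $t'$. ∎

**Lemma 3.6.** *Let $R$ be a constraint of $\Phi$.*

1. *$R^\sharp$ is open and preserved by $\mathrm{mi}$.*
2. *Suppose that $\mathcal K$ contains no order trigger and that $R$ passes step 2 of Algorithm 2. Then every tuple of $R^\sharp$ with an admissible kernel lies in $R$.*

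*Proof.* (1) Openness holds by definition. By (M), a tuple lies in $R^\sharp$ iff every subset of every level is free over the variables below that level. Again by (M), this is equivalent to the conjunction of the clauses $(*)$ over all disjoint $K,L$ such that $K$ is not free over $L$. Now apply Proposition 2.3.

(2) Let $t$ be a counterexample with the fewest ties, and let $E$ be its kernel. By step 2, $R_E$ is non-empty. If $t$ were levelwise in $R_E$, then Lemma 2.4 would give a refinement of $t$ in $R_E$. This refinement would have the order type of $t$, which is impossible.

Let $Z$ be the lowest level of $t$ that is not free in $R_E$ over the set $L$ below it. Let $W$ be the set of variables above $Z$. Then $W\ne\emptyset$, since $R_E$ is non-empty.

Some level $K\ne Z$ has at least two elements. Otherwise, a tuple of $R$ witnessing that $Z$ is free over $L$ would lie in $R_E$. Let $x$ and $y$ be the first and the last variable of $K$. Let $t^-$ and $t^+$ arise from $t$ by moving $y$ slightly down and slightly up. They have a common admissible kernel $E'$, and they lie in $R^\sharp$. By minimality they lie in $R$.

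Choose $a\in Z$ and a new variable $b$. Let $S(x,y,a,b)$ be the projection of
$$R_{E'}\wedge\bigwedge_{w\in W}b<w .$$
If $x=y$, then the underlying tuple lies in $R_E$. Since $Z$ is not free, some $w\in W$ satisfies $w\le a$, and hence $b<a$.

Extend $t^-$ and $t^+$ by placing $b$ just above $a$. If $K\subseteq W$, these tuples and $R_E\neq\emptyset$ show that $S$ is a low order trigger. If $K\subseteq L$, then they satisfy $b>\max(a,x,y)$. In this case Lemma 2.4(2), applied to $R_E$ and the levels inside $L$, gives a tuple with $x=y<b$. So $S$ is a high order trigger. Both cases contradict the assumption. ∎

**Proposition 3.7.** *If $\mathcal K$ contains no trigger, then Algorithm 2 solves $\mathrm{QCSP}(\mathbf B)$ in polynomial time.*

*Proof.* Step 1 preserves the truth value and takes polynomial time, because $\mathrm{CSP}(\mathbf B,<)$ is in P. Afterwards $\varphi$ has an injective solution, by preservation under $\mathrm{lex}$. Step 2 takes constant time per constraint. Step 3 takes polynomial time by Lemma 3.6(1) and Theorem 1.3.

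Suppose that $\Phi$ is true. It passes step 2 by Lemma 3.5(1). By parts (2) and (3) of that lemma, EP has a strategy whose outcomes satisfy $\varphi$ together with all their refinements. This strategy wins $\Phi^\sharp$.

Conversely, suppose that the algorithm accepts. The winning positions of EP in $\Phi^\sharp$ form open relations, so she has a fresh winning strategy for $\Phi^\sharp$. By Lemma 3.6(2), it also wins $\Phi$. ∎

**Example 3.8.** Let $\mathbf B=(\mathbb Q;\mathrm R_{\min},D)$, where $D$ is defined by $x\ne y\vee u\ne v$. This structure is preserved by $\mathrm{ll}$ and is not Ord-Horn. It is not preserved by $\mathrm{pp}$ or its dual, because $D$ is self-dual and the tuple with $x=y<u=v$ is levelwise in $D$.

After contracting coordinates that are always equal, every relation in $\langle\mathbf B\rangle$ has the form $P\cap N$. Here $P$ is open and preserved by $\min$, and $N$ is a conjunction of disjunctions of disequalities. This form is preserved by $\wedge$ and $\forall$. It is preserved by $\exists$ because witnesses can be chosen fresh.

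Such a relation is open, so it is not an equality trigger. Suppose that it contains tuples with $a<b$ for both orders of $x$ and $y$, and a tuple with $x=y$. The minimum of suitable shifts of the first two lies in $P$ and satisfies $x=y$ and $a<b$. Breaking all its other ties gives a tuple of $P\cap N$. So there is no order trigger either, and $\mathrm{QCSP}(\mathbf B)$ is in P.

## 4 Hard quantified TCSPs

### 4.1 Order triggers

**Lemma 4.1.** *If $\langle\mathbf B\rangle$ contains $\mathrm R_{\min}$ and an order trigger $S$, then $\mathrm{QCSP}(\mathbf B)$ is coNP-hard.*

*Proof.* Consider a 3-CNF formula with variables $p_1,\dots,p_n$ and clauses $C_1,\dots,C_m$. Form a sentence with the prefix $\exists v_0\exists v_1\forall u_1\dots\forall u_n$, followed by existential quantifiers for all other variables. Its constraints are
$$v_0<v_1,\qquad S(v_1,u_i,a_{p_i},b_{p_i}),\qquad S(v_0,u_i,a_{\neg p_i},b_{\neg p_i}),$$
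$$\theta<b_\ell\ \text{ for all literals }\ell,\qquad a_\ell<c_j\ \text{ for }\ell\in C_j,\qquad \theta>\min(c_1,\dots,c_m).$$
The last constraint is expressed by a chain of $\mathrm R_{\min}$-constraints. Call a literal *active* if the first two arguments of its $S$-constraint are equal.

If the formula is satisfiable, UP activates the true literals of a satisfying assignment. These literals satisfy $a_\ell\ge b_\ell>\theta$. Hence all $c_j$ exceed $\theta$, and EP loses.

Suppose that the formula is unsatisfiable. Complementary literals are never both active, so some clause $C_j$ contains no active literal. EP chooses $\theta$ below all previous values in the low case, and above them in the high case. By Definition 3.3, she can satisfy the $S$-constraints with $\theta<b_\ell$ for all literals and $a_\ell<\theta$ for all inactive ones. She then chooses $c_j<\theta$ and wins. ∎

### 4.2 Equality triggers

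Call a relation $A(x,y,z)$ *upward* if its tuples with $x=y$ are exactly the constant ones, and it contains all tuples with $x\ne y$ and $z>\max(x,y)$. The dual notion is *downward*. Let $M(x,y,z)$ be the relation $x\ne y\vee z\le x$.

**Lemma 4.2.** *Let $A$ be upward and preserved by $\mathrm{lex}$. Suppose that $z$ is not the lowest entry of any injective tuple of $A$. Then $A$ pp-defines $\le$ and $M$.*

*Proof.* If $A$ implies $x\le z$ or $y\le z$, then a projection of $A$ is $\le$. Otherwise, after refining, $A$ contains the order types $y<z<x$ and $x<z<y$.

In this case every non-constant tuple of $A$ satisfies $z>\min(x,y)$. Indeed, a tuple with $z=x<y$ could be refined by $y<z<x$ to $z<x<y$, and the case $z=y<x$ is symmetric. So in a non-constant solution of $A(x,y,z)\wedge A(x,z,y)$, the variable $x$ is strictly the smallest. The order type $x<y<z$ is a solution. Hence the projection to $(x,z)$ is $\le$.

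Finally, $M(x,y,w)$ is defined by $\exists z\,(A(x,y,z)\wedge w\le z)$. ∎

**Lemma 4.3.** *An equality trigger $S$ preserved by $\mathrm{ll}$ pp-defines an order trigger, or both $\le$ and $M$.*

*Proof.* Choose $t\in S$ with $x=y$ and with as few ties as possible. Then $x=y$ implies all ties of $t$, and $t$ has another tie.

*Case 1: $t$ has a tie $a=b$ outside the level of $x$.* Refine $t$ to injective tuples $r,r'\in S$ with $x<y$ and $y<x$, respectively. Name $a$ and $b$ so that $a<b$ in $r$. Splice $r$ and $r'$ between the two levels, taking the level of $a$ from $r$ and the level of $x$ from $r'$. This gives a tuple with $a<b$ and $y<x$. The projection of $S$ to $(x,y,a,b)$ is a low order trigger if $t(a)<t(x)$, and a high one otherwise.

*Case 2: some $z\notin\{x,y\}$ lies in the level of $x$.* Let $A$ be the projection of $S$ to $(x,y,z)$. Suppose that $z$ is lowest in an injective tuple of $A$. Splicing yields such tuples for both orders of $x$ and $y$. Then $A(x,y,a)\wedge b=x$ is a low order trigger.

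Otherwise, $A$ contains an injective tuple with $x$ lowest and one with $y$ lowest. Splicing them yields $x<y<z$ and $y<x<z$. So $A$ is upward, and Lemma 4.2 applies. ∎

**Lemma 4.4.** *Suppose that $\langle\mathbf B\rangle$ contains $\mathrm R_{\min}$, $\le$, $M$, and a relation $R$ that is preserved by $\mathrm{ll}$ but not by $\mathrm{pp}$. Then $\mathrm{QCSP}(\mathbf B)$ is coNP-hard.*

*Proof.* By Lemma 2.4, some $t\notin R$ is levelwise in $R$. Let $O$ be the set of strict inequalities that hold in $t$. By the same lemma, $R\wedge O$ is satisfiable. It becomes unsatisfiable if all levels of $t$ are required to be constant. Let $\mathcal C$ be a minimal set of levels with this effect.

*Case 1: $\mathcal C=\{K\}$.* Since $K$ is free over the variables below it, $R$ contains a tuple in which $K$ is constant and lies below all higher levels of $t$. Extend the corresponding inequalities to a maximal set $O'\subseteq O$ such that $R\wedge O'$ has a solution with $K$ constant. Choose an inequality $a<b$ in $O\setminus O'$. Then $a\notin K$.

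With new variables $x$ and $y$, let $S(x,y,a,b)$ be the projection of
$$R\wedge O'\wedge\bigwedge_{w\in K}\big(x\le w\wedge M(x,y,w)\big).$$
If $x=y$, then $K$ is constant, and $a\ge b$ by maximality. Tuples with $x=y$ exist, and in them $x$ lies below all levels of $t$ that are higher than $K$.

A solution of $R\wedge O$ extends to a tuple of $S$: let $x$ be its minimum on $K$, and place $y$ slightly above or slightly below $x$. Hence $S$ is a low order trigger if $a$ is below $K$ in $t$, and a high one if $a$ is above $K$. Lemma 4.1 applies.

*Case 2: $\mathcal C$ contains levels $K^0<K^1$.* Let $R'$ be $R\wedge O$ with the other levels in $\mathcal C$ required to be constant. In $R'$ each of $K^0$ and $K^1$ can be constant, but not both at once.

Satisfiability is NP-complete for CNF formulas in which every clause is purely positive or purely negative [9]. Let $C^1_1,\dots,C^1_{m_1}$ be the positive clauses of such a formula, and let $C^0_1,\dots,C^0_{m_0}$ be the negative ones. Use the prefix from Lemma 4.1 and the constraints $v_0<v_1$ and $R'$. For $k\in\{0,1\}$, add
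$$e^k_0=v_k,\qquad v_k\le e^k_j,\qquad M(e^k_{j-1},u_i,e^k_j)\ \text{ whenever $p_i$ occurs in }C^k_j,$$
$$v_k\le w\le e^k_{m_k}\ \text{ for all }w\in K^k .$$

Given a satisfying assignment, UP plays $u_i=v_1$ if $p_i$ is true and $u_i=v_0$ otherwise. By induction, $e^k_j=v_k$ for all $k$ and $j$. So both levels are constant, and EP loses.

If the formula is unsatisfiable, then for every play of UP there are $k$ and $j$ such that $u_i\ne v_k$ for all $p_i$ in $C^k_j$. EP gives $e^k_j,\dots,e^k_{m_k}$ a common value $v'$ slightly above $v_k$. She gives all other $e^{k'}_{j'}$ the value $v_{k'}$. She then chooses a tuple of $R'$ in which $K^{1-k}$ is constant with value $v_{1-k}$ and $K^k$ lies in $[v_k,v']$. This wins the game. ∎

Lemmas 4.1, 4.3, and 4.4 together give the following.

**Proposition 4.5.** *Let $\mathbf B$ be preserved by $\mathrm{ll}$ but not by $\mathrm{pp}$. If $\langle\mathbf B\rangle$ contains $\mathrm R_{\min}$ and a trigger, then $\mathrm{QCSP}(\mathbf B)$ is coNP-hard.*

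## 5 Classification of quantified TCSPs

Theorem 2.1 is useful once $<$ or $\ne$ is available. We first deal with the templates that qpp-define neither relation.

**Lemma 5.1.** *If $\langle\mathbf B\rangle$ contains $\le$ but not $<$, then $\mathbf B$ is positive.*

*Proof.* Otherwise, a contraction $R(z_1,\dots,z_m)$ of a relation of $\mathbf B$ contains the increasing tuple, but not the tuple obtained by merging some $z_i$ and $z_{i+1}$. Consider the formula
$$R\ \wedge\ z_i\le z_{i+1}\ \wedge\bigwedge_{j>i+1}u_j\le z_j\ \wedge\bigwedge_{j<i}z_j\le u_j .$$
Quantify $\forall u_j\exists z_j$, first for $j=i+2,\dots,m$ and then for $j=i-1,\dots,1$.

If $z_i<z_{i+1}$, then EP can produce an increasing tuple. If $z_i=z_{i+1}$, then UP forces the merged tuple by always playing a new largest or a new smallest value, respectively. So the quantified formula defines $<$, a contradiction. ∎

**Lemma 5.2.** *Let $R(x,y,z)$ be a relation whose tuples with $x=y$ are exactly the constant ones. Suppose that it contains the order type $x<y<z$ and an injective tuple with $y<x$. Then $R$ pp-defines an upward relation.*

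*Proof.* Take $\exists p,q\,\big(R(x,y,p)\wedge R(x,y,q)\wedge R(p,q,z)\big)$. If $x=y$, then all variables are equal. If $x\ne y$ and $z>\max(x,y)$, then $R(x,y,\cdot)$ holds on an open interval below $z$, and we choose $p<q$ in that interval. ∎

Call a relation *trivial* if it is empty or a conjunction of equalities. Let $Y(x,y,z)$ be the relation $y=z\vee(x<y\wedge x<z)$.

**Lemma 5.3.** *Suppose that $\langle\mathbf B\rangle$ contains a non-trivial relation, but none of $<$, $\le$, $\ne$. Then, possibly after dualising $\mathbf B$, it contains one of the following:*

1. *a positive relation preserved by neither $\min$ nor $\max$;*
2. *an upward relation;*
3. *the relation $Y$.*

*Proof.* Let $R\in\langle\mathbf B\rangle$ be non-trivial and of least arity $m$. Then $m\ge3$, and no two coordinates are equal in all tuples of $R$. Hence all proper projections of $R$ are full. Contracting any pair of coordinates gives a non-empty trivial relation.

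Suppose that all these contractions are full. Then $R$ contains all non-injective tuples, so it is positive. Every injective tuple is the minimum of two non-injective tuples: raise the smallest entry, or the second largest entry, to the largest value. Since $R$ is not full, it is not preserved by $\min$, and dually not by $\max$. This gives (1).

So assume that $x=y$ implies a further tie. Since proper projections are full, this tie involves every coordinate other than $x$ and $y$. Thus $m=3$, or $m=4$ and $x=y$ implies $z=w$.

*We exclude $m=4$.* Contracting $x=z$ does not give a full relation, since $x=y=z\ne w$ is impossible. Hence $x=z$ implies $y=w$. In the same way, every tie implies the complementary tie. So any three distinct values in the first three coordinates extend to an injective tuple of $R$. Consider
$$\exists a,b\,\big(R(x,y,a,b)\wedge R(a,b,x,w)\big).$$
This ternary relation contains an injective tuple, and in it $x=y$ implies $w=x$. So it is non-trivial, contradicting the choice of $m$.

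Hence $m=3$, and the tuples of $R$ with $x=y$ are the constant ones.

*Suppose that $R$ is positive.* Then $z$ always lies weakly between $x$ and $y$. Since projections are full, $R$ contains tuples with $y<z\le x$ and with $x<z\le y$. Shift both to have minimum $0$. Their minimum satisfies $x=y<z$, so $R$ is not preserved by $\min$. Dually, it is not preserved by $\max$, and (1) holds.

*Suppose that $R$ is not positive.* Then merging two adjacent entries of some injective tuple leads out of $R$. After renaming and dualising, $R$ contains $x<y<z$, and $x=y$ implies $z=x$. The relation $R$ contains a tuple with $y<x$. If one such tuple is injective, Lemma 5.2 gives (2).

If one such tuple satisfies $z=x$, then $R$ contains all tuples with $z=x$. In this case
$$\exists p,q\,\big(R(x,y,p)\wedge R(y,x,q)\wedge R(p,q,z)\big)$$
is upward. For $x<y<z$, take $p=z$ and $q=y$. For $y<x<z$, take $p=x<q<z$.

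In the remaining case, $y<x$ implies $z=y$. Then $R$ contains all tuples with $y=z$, and $x=z$ implies $y=x$. If $R$ contains $z<x<y$, then Lemma 5.2 applies with the coordinates in the order $(z,x,y)$. Otherwise, the tuples with $z<y$, which exist, all satisfy $x<z<y$. Then $R=Y$. ∎

**Proposition 5.4.** *Suppose that $\langle\mathbf B\rangle$ contains none of $<$, $\le$, $\ne$, and that $\mathbf B$ is not preserved by $\min$, $\mathrm{mi}$, $\mathrm{mx}$, or one of their duals. Then $\mathrm{QCSP}(\mathbf B)$ is NP-hard.*

*Proof.* Every non-empty relation in $\langle\mathbf B\rangle$ contains the constant tuples. Indeed, a counterexample of least arity would have only injective tuples, so a projection of it would be $<$, $>$, or $\ne$.

Trivial relations are preserved by $\min$, so Lemma 5.3 applies. In its case (1), we are done by Theorem 1.1. In the other cases we reduce a CSP to $\mathrm{QCSP}(\mathbf B)$. We place $\forall h\forall h'$ in front of the given instance and make the following changes.

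- If $Y\in\langle\mathbf B\rangle$, we reduce $\mathrm{CSP}(\mathbf B,<)$. Add $Y(v,h,h')$ for every variable $v$, and replace each constraint $u<v$ by $Y(u,v,h)$.
- If $A\in\langle\mathbf B\rangle$ is upward, we reduce $\mathrm{CSP}(\mathbf B,\ne)$. Replace each constraint $u\ne v$ by $A(u,v,h)\wedge A(u,v,h')$.

If $h=h'$, then the constant assignment satisfies the new constraints. If $h\ne h'$, then the new constraints imply the old ones, and any solution of the old ones can be moved below $h$ and $h'$. So the reduction is correct.

Suppose that the reduced CSP is not NP-hard. By Theorem 2.1, $\mathbf B$ is preserved by $\mathrm{ll}$ or its dual. Hence all relations in $\langle\mathbf B\rangle$ are preserved by $\mathrm{lex}$. This excludes $Y$, since refining $y=z<x$ by $x<y<z$ leads out of $Y$.

So $\langle\mathbf B\rangle$ contains an upward relation $A$. Since $\le$ is not in $\langle\mathbf B\rangle$, Lemma 4.2 shows that $z$ is lowest in some injective tuple of $A$. The dual of Lemma 5.2 then yields a downward relation $A'\in\langle\mathbf B\rangle$. But now
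$$\forall z\,\exists p,q\,\big(A(x,y,p)\wedge A(x,y,q)\wedge A'(p,q,z)\big)$$
defines $x\ne y$, a contradiction. ∎

We can now prove the classification.

*Proof of Theorem 1.2.* Conditions (1), (2), and (3) imply tractability by Theorem 1.3, Theorem 1.1(3), and Proposition 3.7, respectively. Suppose that neither $\mathbf B$ nor its dual satisfies any of them.

If $\langle\mathbf B\rangle$ contains none of $<$, $\le$, $\ne$, then Proposition 5.4 gives NP-hardness. If it contains $\le$ but not $<$, then Lemma 5.1 and Theorem 1.1(1) give NP-hardness.

Otherwise, let $\mathbf B'$ be the expansion of $\mathbf B$ by $<$ or $\ne$, whichever is qpp-definable. If $\mathrm{CSP}(\mathbf B')$ is NP-hard, then so is $\mathrm{QCSP}(\mathbf B)$. If not, then Theorem 2.1 shows that $\mathbf B'$ is preserved by $\mathrm{ll}$, possibly after dualising. By Lemma 2.5 and its dual, $\mathbf B$ is preserved neither by $\mathrm{pp}$ nor by the dual of $\mathrm{pp}$.

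If $\mathbf B$ is Ord-Horn, then Theorem 1.1(3) gives coNP-hardness. Otherwise, Theorem 2.2 shows that $\langle\mathbf B\rangle$ contains $\mathrm R_{\min}$, and hence $<$. Since condition (3) fails, $\langle\mathbf B\rangle$ contains a trigger. Proposition 4.5 gives coNP-hardness. ∎

## 6 Open questions

Unless $\mathrm P=\mathrm{NP}$, Theorem 1.2 describes exactly the quantified temporal CSPs in P. We leave three questions.

1. Is every hard quantified temporal CSP complete for NP, coNP, or PSPACE? The hard quantified equality problems are NP-complete or PSPACE-complete [16].
2. Does the third class in Theorem 1.2 have a syntactic description, or a description by surjective polymorphisms?
3. Does the decomposition into Boolean games extend to the finite-on-top-of-temporal templates of [3], or to phylogeny constraints [10]?
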